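\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\KK{{\mathbb K}}
\def\kk{{\mathbf k}}
\def\Ker{{\mathrm{Ker\,}}}
\def\Coker{{\mathrm{Coker\,}}}
\def\Tor{{\mathrm{Tor}}}
\def\FP{{\mathrm{FP}}}
\def\inc{{\mathrm{inc}}}
\def\test{{\mathrm{test}}}
\def\Gr{Gr\"obner}
\def\e{{\epsilon}}

\begin{document}

\title[Noncomputable minimal free resolutions]
{Noncomputable minimal free resolutions over finitely presented graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which sequences occur as the Betti numbers of a finitely presented
graded noncommutative algebra. Such a sequence is always lower semicomputable.
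Conversely, for every lower semicomputable sequence $(c_j)$ we construct an
algebra whose $j$-th Betti number is $\kappa + c_j + c_{j-1}$ for all $j\geq 7$,
where $\kappa$ is a constant. If the base field is algebraic over a finite field,
the formula has the additional summand $j$. In particular, there is a finitely
presented graded $\QQ$-algebra whose Betti numbers are all finite and eventually
take only two values, but are computed by no algorithm. The same sequences are
realized by modules over one fixed algebra with a finite \Gr\ basis. We also
prove that the degrees of the syzygies may outgrow every computable function,
even for PI algebras of polynomial growth, and that the property $\FP_\infty$
is $\Pi_3$-complete.
\end{abstract}

\maketitle


\section{Introduction}

The minimal free resolution of the base field is one of the main invariants of a
graded algebra, and much effort has gone into computing it. For a finitely
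presented algebra, the part of the resolution below a given internal degree is
obtained by linear algebra. La Scala \cite{LS} showed how to get it, for any
finitely presented graded right module, from syzygies over commutative algebras.
To complete the $j$-th step of the resolution, however, one must know a degree
beyond which no new $j$-th syzygy appears. A bound which is linear in $j$ exists
for the base field of a commutative algebra \cite{Ba} or of an algebra with a
finite \Gr\ basis \cite{An2}, and for monomial modules over monomial algebras
\cite[Section 9]{LS}. Other classes with degree bounds are studied in
\cite{Pi,KWZ}. The degrees need not grow linearly: by Goncharova's theorem
\cite{Go}, they grow quadratically for the enveloping algebra of the positive
Witt algebra. It is also known from the work of Anick \cite{An1} that no algorithm
decides from a presentation whether the third Betti number is finite. This concerns
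one homological degree and a varying algebra. It leaves open what happens for a
fixed algebra all of whose Betti numbers are finite, and more generally which
sequences of Betti numbers exist.

We show that the obvious restriction is almost the only one. The Betti numbers
can be approximated from below by an algorithm, that is, they form a lower
semicomputable sequence. Conversely, for any such sequence $(c_j)$ we construct
a finitely presented graded algebra $A$ with
\[
\dim\Tor_j^A(\KK,\KK) = \kappa + c_j + c_{j-1}\qquad (j\geq 7).
\]
When $\KK$ is algebraic over a finite field, the right side has the extra summand
$j$. It follows that the Betti numbers of even index can be prescribed almost
freely, and that a resolution in which every step is finite may be impossible to
compute. Our description is not complete, because each $c_j$ enters two consecutive
Betti numbers. We do not know whether even and odd Betti numbers can be prescribed
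independently.

The closest earlier results that we know concern finitely presented groups, whose
homology is essentially arbitrary \cite{BDM} and whose Betti numbers may outgrow
every computable function \cite{NW}. Those proofs rest on Higman's embedding theorem,
and they provide neither a grading nor a resolution by finitely generated modules.
Our construction is explicit and borrows three known ideas. The first is to place the
tensor product of two modules inside a finitely presented algebra, in the spirit
of \cite{An1,FGL}. The second is to encode counter machines by commuting variables,
as is usual for word problems \cite{KS}. The third is to twist a periodic resolution
by a scalar, as in \cite{Sc,GP}. What we add is to use such a twist, by a scalar or
by a variable, to hand the homological degree to the machine as its input.

Section 2 fixes the notation and proves the necessary condition. In Section 3 we
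pass from algebras defined by quivers to connected ones, and in Section 4 we compute
the homology of some triangular algebras. Section 5 turns a finite system of
homomorphisms of commutative algebras into a finitely presented algebra whose Betti
numbers measure kernels and cokernels of explicit linear maps. In Section 6 we make
these maps simulate a counter machine. The main result is Theorem \ref{main} in
Section 7. Section 8 works out an algebra with linearly growing Betti numbers and
exponentially growing degrees. In Section 9 we draw the consequences for
computations, and Section 10 lists what remains open.


\section{Graded Betti numbers}

Let $\KK$ be any field and let $A = \KK\langle x_1,\ldots,x_n\rangle/I$, where
$\deg(x_i) = 1$ and $I$ is a finitely generated graded two-sided ideal. Let $M$ be a
finitely presented graded right $A$-module which is generated in nonnegative degrees.
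We put
\begin{gather*}
b_{j,d}(M) = \dim_\KK\Tor_j^A(M,\KK)_d,\qquad b_j(M) = \sum_d b_{j,d}(M),\\
t_j(M) = \sup\{d\mid b_{j,d}(M)\neq 0\}.
\end{gather*}
Thus $b_j(M)\in\NN\cup\{\infty\}$ is the rank of the $j$-th term of a minimal free
resolution of $M$, and $t_j(M)$ is the supremum of the degrees of its generators.
For $M = \KK$ we write $b_j(A)$ and $t_j(A)$. We say that $A$ is {\em of type
$\FP_\infty$} if $b_j(A)$ is finite for all $j$.

\begin{definition}
A sequence $(c_j)_{j\geq 0}$ in $\NN\cup\{\infty\}$ is {\em lower semicomputable}
if there is a computable function $g:\NN^2\to\NN$ such that $c_j = \sum_d g(j,d)$
for all $j$.
\end{definition}

Equivalently, the set $\{(j,m)\mid c_j > m\}$ is recursively enumerable. Changing
finitely many terms does not affect this property.

\begin{proposition}
\label{necessary}
The sequence $(b_j(M))$ is lower semicomputable. If all its terms are finite, then
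it is computable if and only if $(t_j(M))$ is bounded by a computable function.
\end{proposition}

\begin{proof}
The coefficients of the presentations of $A$ and $M$ generate a finitely generated
subfield of $\KK$, in which the field operations and equality are computable. Since
$\Tor$ commutes with field extensions, we may work over this subfield. In internal
degree $d$ the normalized bar complex of $M$ is a finite complex of finite
dimensional spaces which can be written down from the presentations. Hence
$b_{j,d}(M)$ is a computable function of $(j,d)$, which proves the first claim.
From a bound for $t_j(M)$ one obtains $b_j(M)$ as a finite sum. From $b_j(M)$ one
obtains $t_j(M)$ by adding the numbers $b_{j,d}(M)$ until the total is reached.
\end{proof}


\section{Quivers and connected algebras}

It is easier to control syzygies when some products are forbidden by a quiver.
By a {\em quiver algebra} we mean the quotient $\Lambda$ of the path algebra of a
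finite quiver, whose arrows have positive degrees, by finitely many homogeneous
relations of positive degree. Each relation is a combination of paths with a common
source and a common target. Paths are composed from left to right. We denote by $1_a$
the idempotent of the vertex $a$, by $\Lambda_+$ the part of positive degree and by
$\kk = \Lambda/\Lambda_+$ the sum of the simple modules at the vertices.

\begin{definition}
Replace each arrow of degree $d$ by a product of $d$ new letters of degree $1$,
using distinct letters throughout. We denote by $C(\Lambda)$ the quotient of the
free associative algebra on all these letters by the relations of $\Lambda$.
\end{definition}

The algebra $C(\Lambda)$ is finitely presented and graded as in Section 2. Note that
no relation is imposed on products of arrows which are not composable.

\begin{proposition}
\label{connect}
For all $j\geq 3$ there is an isomorphism of graded spaces
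$\Tor_j^{C(\Lambda)}(\KK,\KK)\simeq\Tor_j^\Lambda(\kk,\kk)$.
\end{proposition}

\begin{proof}
By killing homology step by step, choose a differential graded tensor algebra
$T = T_\kk(V)$, $V = \bigoplus_{i\geq 0}V_i$, whose homology is $\Lambda$ in
homological degree $0$. We take the arrows as a basis of $V_0$ and one basis element
of $V_1$ for each relation. All basis elements of $V$ have a source, a target and a
positive internal degree. The cone of $V\otimes_\kk T = T_+\to T$ is a semifree
resolution of $\kk$. This gives the usual formula
$\Tor_j^\Lambda(\kk,\kk) = H_{j-1}(V)$ for $j\geq 1$, where $V$ carries the linear
part of the differential.

Let $T'$ be the free $\KK$-algebra on the new letters and on the bases of the $V_i$,
$i\geq 1$. Its differential is given by the same formulas, after replacing the arrows.
Then $H_0(T') = C(\Lambda)$. Call a {\em block} either the word replacing an arrow
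or a basis element of some $V_i$, $i\geq 1$. Two occurrences of blocks in a word never
overlap. Hence each word of $T'$ is cut in a unique way into maximal runs of
consecutive blocks which form a path, and stray letters which lie in no occurrence of
a block. The differential replaces a run by a combination of nonempty runs with the same
source and target. A run starts and ends with complete blocks, so stray letters
remain stray. Therefore $T'$ is a direct sum of tensor products of complexes
$1_aT_+1_b$ and of copies of $\KK$. By the K\"unneth formula, its homology lies in
degree $0$, and the above formula for $\Tor$ applies to $T'$ too. The two complexes
of generators agree in homological degrees $\geq 1$, so they have the same
$H_{j-1}$ for $j\geq 3$.
\end{proof}

The next fact allows us to read a result about algebras as a result about modules.

\begin{proposition}
\label{module}
Let $B$ be a graded algebra as in Section 2, and let $L$ be a graded right $B$-module
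with finitely many generators $e_q$ of degree $1$ and finitely many relations
$\sum_q e_qf_{qr}$, where $f_{qr}\in B$. Let $A$ be obtained from $B$ by adjoining
the $e_q$ as algebra generators, subject to these same relations. Then
\[
\Tor_j^A(\KK,\KK)\simeq\Tor_j^B(\KK,\KK)\oplus\Tor_{j-1}^B(L,\KK)\qquad (j\geq 1).
\]
\end{proposition}

\begin{proof}
The algebra $A$ is the tensor algebra over $B$ of the bimodule $B\otimes_\KK L$.
Hence $A = \bigoplus_{m\geq 0}B\otimes_\KK L^{\otimes m}$ is a free left $B$-module,
and $A_+ = (B_+\oplus L)\otimes_B A$ as a right $A$-module. It follows that
$\Tor_{j-1}^A(A_+,\KK) = \Tor_{j-1}^B(B_+\oplus L,\KK)$.
\end{proof}


\section{Triangular algebras}

Let $W$ be a quiver algebra. Let $M$ be a graded right $W$-module and $N$ a graded left
$W$-module, both finitely presented and generated in positive degrees. We define
\begin{equation}
\label{triang}
\Lambda' = \begin{pmatrix} W & N\\ 0 & \KK\end{pmatrix},\qquad
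\Lambda = \begin{pmatrix} \KK & M & M\otimes_W N\\ 0 & W & N\\ 0 & 0 & \KK
\end{pmatrix}.
\end{equation}
These are quiver algebras. To present $\Lambda'$, add to $W$ a last vertex, one arrow
into it for each generator of $N$, and the relations of $N$. To present $\Lambda$,
add further a first vertex, one arrow out of it for each generator of $M$, and the
relations of $M$.

\begin{proposition}
\label{tritor}
For all $j\geq 3$ we have isomorphisms of graded spaces
\begin{gather*}
\Tor_j^{\Lambda'}(\kk,\kk)\simeq\Tor_j^W(\kk,\kk)\oplus\Tor_{j-1}^W(\kk,N),\\
\Tor_j^{\Lambda}(\kk,\kk)\simeq\Tor_j^{\Lambda'}(\kk,\kk)\oplus
\Tor_{j-1}^W(M,\kk)\oplus\Tor_{j-2}^W(M,N).
\end{gather*}
\end{proposition}

\begin{proof}
For a graded right $W$-module $Y$ which is bounded below, denote by
$Y^\natural = Y\oplus(Y\otimes_W N)$ the induced right $\Lambda'$-module. Let
$F\to Y$ be a minimal projective resolution. Then $F^\natural$ is a complex of
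projective $\Lambda'$-modules with $H_0 = Y^\natural$ and $H_i = \Tor_i^W(Y,N)$ for
$i\geq 1$. The latter modules sit at the last vertex, whose simple module is
projective. Choose a graded space of cycles $Z_i\subset F_i\otimes_W N$ which maps
isomorphically onto $H_i$, and add $Z_i$ to the term of homological degree $i+1$,
with the inclusion as differential. We get a projective resolution of $Y^\natural$.
It is minimal because $F_i\otimes_W N\subset F_i^\natural\Lambda'_+$. Therefore
\begin{equation}
\label{induced}
\Tor_i^{\Lambda'}(Y^\natural,\kk)\simeq\Tor_i^W(Y,\kk)\oplus\Tor_{i-1}^W(Y,N)
\qquad (i\geq 2).
\end{equation}
If $Y$ is simple, the kernel of $Y^\natural\to Y$ is projective. So \eqref{induced}
also computes $\Tor_i^{\Lambda'}(Y,\kk)$, and this gives the first formula. The simple
$\Lambda'$-modules have the same resolutions over $\Lambda$. The remaining simple
$\Lambda$-module, at the first vertex, has $M^\natural$ as its first syzygy module.
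The second formula follows from \eqref{induced} with $Y = M$ and $i = j-1$.
\end{proof}


\section{Twisted periodic resolutions}

We now choose $W,M,N$ so that the first three summands in Proposition \ref{tritor}
have eventually constant dimension, while $\Tor_i^W(M,N)$ depends on $i$ in an
explicit way. Let $P$ be a commutative polynomial algebra in $n\geq 2$ variables of
degree $1$, and put $D = P[\e]/(\e^2)$ with $\deg(\e) = 1$. Fix the following data.
\begin{itemize}
\item[(a)] A finite set $S$ and, for each $s\in S$, a graded algebra
$D_s = P_s[\e_s]/(\e_s^2)$. Here $P_s$ is a commutative polynomial algebra in
$n_s\leq n$ variables, and $\e_s$ and these variables have positive degrees.
\item[(b)] A finite set $G$ and, for each $\gamma\in G$, an element $s = s(\gamma)\in S$
and a graded algebra homomorphism $\varphi_\gamma:D_s\to D$ such that
$\varphi_\gamma(P_s)\subset P$ and $\varphi_\gamma(\e_s) = \mu_\gamma\e$ with
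$\mu_\gamma\in P$. We require that some $\varphi_\gamma$ is the identity of a copy of $D$.
\end{itemize}

The algebra $W$ has vertices $o$ and $s\in S$. Its loops at $o$ and at $s$ are the
generators of $D$ and of $D_s$, subject to the relations of these algebras. Each
$\gamma\in G$ is an arrow of degree $1$ from $o$ to $s(\gamma)$, subject to
\[
\gamma\,y = \varphi_\gamma(y)\,\gamma\qquad\text{for each generator $y$ of }D_{s(\gamma)}.
\]
Thus $1_oW1_o = D$, $1_sW = D_s$ and $1_oW1_s = \bigoplus_{s(\gamma) = s}D\gamma$.

The left module $N$ has a generator $f$ of degree $2$ at $o$ and generators $f_s$
of degree $1$ at the vertices $s$. Its relations are
\[
\e f = 0,\qquad \e_sf_s = 0,\qquad \gamma f_{s(\gamma)} = f.
\]
So $1_oN\simeq P$ and $1_sN\simeq P_s$, and $\gamma$ acts as $\varphi_\gamma:P_s\to P$.
The module $M$ depends on two more data.
\begin{itemize}
\item[(c)] A finite direct sum $X = \bigoplus_q e_q(P/J_q)$, where $\deg(e_q) = 1$ and
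the ideal $J_q$ is generated by $h_q$ variables. We view $X$ as a $D$-module killed by $\e$.
\item[(d)] A finite set $\Delta$ of homogeneous elements $r = \sum_\gamma r_\gamma\gamma$
of $X\otimes_D 1_oW$. Here $r_\gamma\in X$ and, for a given $r$, all arrows $\gamma$ in
the sum end at one vertex $s(r)$.
\end{itemize}
Let $E = \bigoplus_{r\in\Delta}[r]P_{s(r)}$, where the summand with generator $[r]$
is a copy of $P_{s(r)}$ placed at the vertex $s(r)$ and killed by $\e_{s(r)}$.
Since $\e$ kills $X$, we have a homomorphism of right $W$-modules
\[
\psi:E\to X\otimes_D 1_oW,\qquad [r]p\mapsto\sum_\gamma r_\gamma\varphi_\gamma(p)\gamma.
\]

\begin{definition}
The data {\em (a)--(d)} form a {\em twisted system} if $\psi$ is injective. In this
case we put $M = \Coker\psi$ and, with the notation \eqref{triang}, $A = C(\Lambda)$
and $B = C(\Lambda')$. For $i\geq 0$ we define the $\KK$-linear map
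\[
T_i:E\to X,\qquad [r]p\mapsto\sum_\gamma r_\gamma\,\varphi_\gamma(p)\,\mu_\gamma^i.
\]
\end{definition}

Observe that $B$ depends only on (a) and (b).

\begin{theorem}
\label{system}
For a twisted system and for all $j\geq 3$ one has
\[
b_j(A) = \kappa_j + \dim_\KK\Coker T_{j-2} + \dim_\KK\Ker T_{j-3},
\]
where $\kappa_j$ is finite. If $j > n$, then $b_j(B) = \kappa_B$ and
$\kappa_j = \kappa_B + \sum_q 2^{h_q} + |\Delta|$, where
\[
\kappa_B = 2^n + \sum_{s\in S}2^{n_s} + \sum_{\gamma\in G}2^{n_{s(\gamma)}} + |S| + |G| - 1.
\]
Moreover, if $\Coker T_{j-2}$ is nonzero in degree $d$, then $b_{j,d+j}(\KK)\neq 0$ over $A$.
\end{theorem}

\begin{proof}
Let $Y$ be a graded left $W$-module, with components $Y_o$ and $Y_s$. Let $X'$ be a
right $D$-module and let $E'$ be a right $D_s$-module placed at $s$. Since $1_oW$ is a
free left $D$-module and $1_sW = D_s$, we have
\[
\Tor^W(X'\otimes_D 1_oW,Y) = \Tor^D(X',Y_o),\qquad \Tor^W(E',Y) = \Tor^{D_s}(E',Y_s).
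\]
A $W$-homomorphism $E'\to X'\otimes_D 1_oW$ has the form
$x\mapsto\sum_\gamma\psi_\gamma(x)\gamma$, where $\psi_\gamma:E'\to X'$ is semilinear
with respect to $\varphi_\gamma$. We describe the map which it induces on $\Tor$.
A projective $W$-resolution of $Y$ restricts to projective resolutions of $Y_s$ over
$D_s$ and of $Y_o$ over $D$. Left multiplication by $\gamma$ is a
$\varphi_\gamma$-semilinear chain map $\lambda_\gamma$ between these, which lifts
$\gamma:Y_s\to Y_o$. The induced map is $\sum_\gamma\psi_\gamma\otimes\lambda_\gamma$.
By the comparison theorem, we may compute it with any projective resolutions of
$Y_s,Y_o$ and any semilinear liftings. We need two cases.

If $Y = \kk$, then the arrows act as zero and the induced map is zero.

If $Y = N$, we use the periodic resolutions
\[
P_s\leftarrow D_s\stackrel{\e_s}{\longleftarrow}D_s\stackrel{\e_s}{\longleftarrow}\cdots,
\qquad
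P\leftarrow D\stackrel{\e}{\longleftarrow}D\stackrel{\e}{\longleftarrow}\cdots.
\]
Because $\varphi_\gamma(\e_s) = \mu_\gamma\e$, a lifting is given in homological degree
$i$ by $y\mapsto\varphi_\gamma(y)\mu_\gamma^i$. If $\e_s$ kills $E'$ and $\e$ kills $X'$,
then the two $\Tor_i$ spaces are $E'$ and $X'$, and the induced map is
$x\mapsto\sum_\gamma\psi_\gamma(x)\mu_\gamma^i$.

We apply this to the two exact sequences
\[
0\to\bigoplus_{\gamma\in G}\KK\gamma\to\KK\otimes_D 1_oW\to\KK_o\to 0,\qquad
0\to E\to X\otimes_D 1_oW\to M\to 0,
\]
where $\KK_o$ is the simple module at $o$. The quotient of $D$ by $\e$ and by $h$
variables is resolved by the tensor product of a Koszul complex and of the periodic
complex. Hence its $i$-th Betti number is finite for all $i$, and equals $2^h$ for
$i\geq h$. The same holds over $D_s$. For $Y = \kk$ and $j > n$ we obtain
\begin{gather*}
\dim\Tor_j^W(\kk,\kk) = 2^n + \sum_s 2^{n_s} + \sum_\gamma 2^{n_{s(\gamma)}},\\
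\dim\Tor_{j-1}^W(M,\kk) = \sum_q 2^{h_q} + |\Delta|,
\end{gather*}
and these dimensions are finite for all $j$.

For $Y = N$, the first sequence induces in each homological degree a map
$\KK^{|G|}\to\KK$. It is surjective because one $\varphi_\gamma$ is the identity.
Hence $\dim\Tor_i^W(\KK_o,N) = |G| - 1$ for $i\geq 1$. Each simple module at a vertex
$s$ contributes one more dimension, so $\dim\Tor_i^W(\kk,N) = |S| + |G| - 1$.
The second sequence induces the maps $T_i$, and gives for $i\geq 1$ the exact sequence
\[
0\to\Coker T_i\to\Tor_i^W(M,N)\to\Ker T_{i-1}\to 0.
\]
Its first map raises degrees by $i\deg(\e) + \deg(f) = i + 2$. All claims now follow
from Propositions \ref{connect} and \ref{tritor}, with $i = j-2$.
\end{proof}

\begin{proposition}
\label{groebner}
The defining relations of $B$ form a finite \Gr\ basis.
\end{proposition}

\begin{proof}
Order the arrows of $\Lambda'$ so that those in $G$ are the greatest, and so that $\e$
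and $\e_s$ are greater than the variables. For the graded lexicographic ordering, the
leading words of the relations are the products of two generators of $D$, or of $D_s$,
in decreasing order, together with
\[
\e^2,\quad \e_s^2,\quad \gamma y,\quad \gamma f_{s(\gamma)},\quad \e f,\quad \e_sf_s,
\]
where $y$ is a generator of $D_{s(\gamma)}$. The paths of positive length which avoid
these words are ordered monomials in the spaces $D$, $D_s$, $D\gamma$, $Pf$ and $P_sf_s$.
They are linearly independent in $\Lambda'$. Hence every overlap of leading words
reduces to zero in the path algebra.

Pass now to $B$, giving the first letter of each block the position of the corresponding
arrow in the ordering. The leading words remain the leading ones. Since blocks do not
overlap, the overlaps of leading words are the same as before, and they are resolved
by the same reductions. We conclude by the diamond lemma \cite{Be}.
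\end{proof}


\section{Counter machines}

A {\em machine} has three counters with values in $\NN$, a finite set of states $Q$,
an initial state $q_0$ and a set $Q^+\subset Q$ of {\em signal states}. Each state
carries one instruction of the following two kinds.
\begin{itemize}
\item $\inc(k,q')$: add $1$ to the counter $k$ and go to $q'$.
\item $\test(k,q',q'')$: if the counter $k$ is positive, subtract $1$ from it and
go to $q'$; otherwise go to $q''$.
\end{itemize}
On input $m$, the machine starts in $q_0$ with counters $(m,0,0)$ and runs forever.
Put $\eta(m,l) = 0$ if its state after $l$ steps is a signal state, and $\eta(m,l) = 1$
otherwise. The number of signals on input $m$ is
\[
\nu_m = \#\{l\geq 0\mid\eta(m,l) = 0\}\in\NN\cup\{\infty\}.
\]

\begin{lemma}
\label{minsky}
Every lower semicomputable sequence is the sequence $(\nu_m)$ of some machine. The
machine is obtained effectively from a program for the function $g$.
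\end{lemma}

\begin{proof}
Machines with any finite number of counters compute all computable functions
\cite[Chapter 11]{Mi}. Hence one of them, on input $m$, computes $g(m,0),g(m,1),\ldots$
in turn and passes $g(m,d)$ times through a signal state after computing $g(m,d)$.
By \cite[Section 14.1]{Mi}, two counters simulate this machine, with the values
$a_1,a_2,a_3,\ldots$ of its counters stored as $2^{a_1}3^{a_2}5^{a_3}\cdots$. Each
instruction is replaced by a group of instructions, whose size is bounded in terms of
the number of simulated counters. We give each group a new entry state, which is visited
once per simulated step, and declare it a signal state if the simulated state is one.
The third counter is used at the beginning to convert $m$ into $2^m$, as in Section 8.
\end{proof}

We attach to a machine the main part of a twisted system. There will be two cases:
\[
P = \KK[x_1,x_2,x_3,u,w]\qquad\text{or}\qquad P = \KK[x_1,x_2,x_3,u,w,z].
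\]
In the first case every mention of $z$ is to be ignored. The exponent of $x_k$ is the
value of the counter $k$. The exponent of $u$ is the number of steps which remain to
be done, and $w$ only serves to keep the relations homogeneous.

Let $P_0$ be a copy of $P$. Let $P_1,P_2,P_3,P_4$ be copies of the subalgebras of $P$
generated by all variables except $x_1,x_2,x_3,u$ respectively. For $0\leq s\leq 4$,
put $\deg(\e_s) = 1$ and let $\alpha_s$ be an arrow whose homomorphism is the
inclusion $D_s\to D$. Let $\beta$ be a second arrow ending at the vertex $4$, whose
homomorphism is
\[
x_1,x_2,x_3,w\mapsto w,\qquad z\mapsto z,\qquad \e_4\mapsto\e.
\]
For these six arrows we have $\mu = 1$. Define
\[
X = X_*\oplus\bigoplus_{q\in Q}e_qP,\qquad X_* = e_*\bigl(P/(x_1,x_2,x_3,u)\bigr).
\]
Finally, let $\Delta'$ consist of the following elements, for all $q\in Q$:
\begin{equation}
\label{rels}
\begin{array}{ll}
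(e_qu - e_{q'}x_k)\alpha_0 & \text{if $q$ carries }\inc(k,q'),\\[2pt]
(e_qux_k - e_{q'}w^2)\alpha_0,\quad (e_qu - e_{q''}w)\alpha_k &
\text{if $q$ carries }\test(k,q',q''),\\[2pt]
e_q\alpha_4 & \text{if }q\in Q^+,\\[2pt]
e_q\alpha_4 - e_*\beta & \text{if }q\notin Q^+.
\end{array}
\end{equation}
Put $E' = \bigoplus_{r\in\Delta'}[r]P_{s(r)}$. The restriction of $T_i$ to $E'$ does
not depend on $i$, and we denote it by $T$.

\begin{lemma}
\label{run}
The maps $T$ and $\psi$ are injective on $E'$, and $X = T(E')\oplus X_*$. The
corresponding projection $\pi:X\to X_*$ satisfies
\[
\pi(e_{q_0}z^ax_1^mu^l) = \eta(m,l)\,e_*z^aw^{m+l}\qquad (a,m,l\geq 0).
\]
\end{lemma}

\begin{proof}
The map $T$ sends each monomial of $E'$ to a difference $v - \sigma(v)$, where
$v = e_qp$ with $q\in Q$ comes from the first term of the relation. Each such monomial
$v$ arises exactly once. Indeed, if $u$ does not divide $p$, then $v$ arises from the
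last two lines of \eqref{rels}. If $u$ divides $p$, then $v$ arises from the first line
or from one of the two elements of the second line, according to whether $x_k$ divides $p$.

When $u$ divides $p$, the monomial $\sigma(v)$ is obtained from $v$ by performing one
step of the machine and lowering the exponent of $u$ by one. Otherwise $\sigma(v)$ lies
in $X_*$. Thus the composition of $T$ with the quotient map $X\to X/X_*$ is unitriangular
with respect to the exponent of $u$, hence bijective. This proves that $T$ is injective
and that $X = T(E')\oplus X_*$.

Every step preserves the total degree and the exponent of $z$. So $l$ steps take
$e_{q_0}z^ax_1^mu^l$ to a monomial without $u$, in the state reached after $l$ steps on
input $m$. One more application of $\sigma$ gives $0$ if this is a signal state, and
$e_*z^aw^{m+l}$ otherwise. This is the formula for $\pi$.

At a vertex $s\leq 3$ the map $\psi$ is $x\mapsto T(x)\alpha_s$. At the vertex $4$ its
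component along $\alpha_4$ sends the monomials of $E'$ to distinct monomials $e_qp$.
Hence $\psi$ is injective on $E'$.
\end{proof}


\section{Prescribed Betti numbers}

It remains to add one vertex, whose relations start the machine with the homological
degree as input.

\begin{theorem}
\label{main}
Let $(c_j)$ be a lower semicomputable sequence in $\NN\cup\{\infty\}$.
\begin{itemize}
\item[(i)] Over any field $\KK$ there are a finitely presented graded algebra $A$ and
an integer $\kappa$ such that
\[
b_j(A) = \kappa + j + c_j + c_{j-1}\qquad\text{for all }j\geq 7.
\]
\item[(ii)] If $\KK$ is not algebraic over a finite field, there are a finitely presented
graded algebra $A$ and an integer $\kappa$ such that
\[
b_j(A) = \kappa + c_j + c_{j-1}\qquad\text{for all }j\geq 7.
\]
\end{itemize}
In both cases $A$ is generated in degree $1$, has relations of degree at most $4$, and
is obtained effectively from a machine for $(c_j)$. For all $j\geq 3$, the number $b_j(A)$
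is finite if and only if $c_j$ and $c_{j-1}$ are finite, and $t_j(A)\geq c_j$.
\end{theorem}

\begin{proof}
By Lemma \ref{minsky}, choose a machine with $\nu_i = c_{i+2}$ for all $i$. We complete
the data of Section 6 by a vertex $5$ and a set $\Delta''$ of relations ending there.
Write $E = E'\oplus E''$ accordingly. By Lemma \ref{run}, the kernel and the cokernel
of $T_i$ are isomorphic to those of
\[
\bar T_i = \pi\circ T_i:E''\to X_*.
\]

(i) Take $P$ without $z$, so that $X_* = e_*\KK[w]$. Let $P_5 = \KK[y]$ with
$\deg(y) = 1$ and let $\deg(\e_5) = 2$. Add one arrow $\gamma$ and one relation $r$:
\[
\varphi_\gamma:\ y\mapsto u,\quad \e_5\mapsto x_1\e,\qquad\qquad r = e_{q_0}\gamma.
\]
Since $\psi([r]y^l) = e_{q_0}u^l\gamma$, we have a twisted system. Here $\mu_\gamma = x_1$,
so that
\[
T_i([r]y^l) = e_{q_0}x_1^iu^l,\qquad \bar T_i([r]y^l) = \eta(i,l)\,e_*w^{i+l}.
\]
The kernel of $\bar T_i$ has a basis indexed by the signals on input $i$. A basis of its
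cokernel consists of the $i$ monomials $e_*w^b$ with $b < i$ and of the monomials
$e_*w^{i+l}$ with $\eta(i,l) = 0$. Therefore
\[
\dim\Ker T_i = \nu_i,\qquad \dim\Coker T_i = i + \nu_i.
\]

(ii) Choose $\lambda\in\KK$ such that $\lambda^i - \lambda^m\notin\{0,-1\}$ whenever
$i\neq m$. In characteristic zero we take $\lambda = 4$, since then these differences are
nonzero multiples of $3$. In positive characteristic we take $\lambda$ transcendental over
the prime field. Take $P$ with $z$, so that $X_* = e_*\KK[z,w]$. Let $P_5 = \KK[y_1,y_2]$
with $\deg(y_1) = 2$ and $\deg(y_2) = \deg(\e_5) = 1$. Add four arrows whose homomorphisms
send $(y_1,y_2,\e_5)$ to
\[
\gamma_1:(zx_1,u,\e),\quad \gamma_2:(zw,w,\lambda\e),\quad
\gamma_3:(\lambda zw,w,\e),\quad \gamma_4:(zw,z,\e),
\]
and add the two relations
\[
r = e_{q_0}\gamma_1 + e_*\gamma_2 - e_*\gamma_3,\qquad r' = e_*z\gamma_4.
\]
The components along $\gamma_1$ and $\gamma_4$ show that $\psi$ is injective on $E''$.
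By Lemma \ref{run},
\begin{gather*}
\bar T_i([r]y_1^my_2^l) = \bigl(\eta(m,l) + \lambda^i - \lambda^m\bigr)\,e_*z^mw^{m+l},\\
\bar T_i([r']y_1^my_2^l) = e_*z^{m+l+1}w^m.
\end{gather*}
Every monomial of $X_*$ occurs exactly once on the right, so $\bar T_i$ is diagonal.
By the choice of $\lambda$, a diagonal entry vanishes if and only if it belongs to the
first line with $m = i$ and $\eta(i,l) = 0$. Therefore
\[
\dim\Ker T_i = \dim\Coker T_i = \nu_i.
\]

In both cases $n\leq 6$, and Theorem \ref{system} gives the formulas for $b_j(A)$ and
the claim about finiteness. A signal after $l$ steps on input $j-2$ gives an element of
$\Coker T_{j-2}$ of degree greater than $l$. If $c_j > 0$, there is such a signal with
$l\geq c_j - 1$, or with arbitrarily large $l$ when $c_j = \infty$. So $t_j(A)\geq c_j$ by
the last claim of Theorem \ref{system}. The same inequality is clear for $c_j = 0$, since
$b_j(A)\neq 0$. The bound on the degrees of the relations is read off their list.
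\end{proof}

The machine enters only through the data (c) and (d). Hence all these sequences already
occur for modules over one algebra.

\begin{theorem}
\label{universal}
In each case of Theorem \ref{main} there are a graded algebra $B$ with a finite \Gr\
basis and an integer $\kappa_B$, both independent of $(c_j)$, and a finitely presented
graded right $B$-module $L$ such that
\[
b_{j-1}(L) = b_j(A) - \kappa_B\qquad\text{for all }j\geq 7.
\]
All Betti numbers of $L$ are finite if all $c_j$ are finite.
\end{theorem}

\begin{proof}
The algebra $B = C(\Lambda')$ has a finite \Gr\ basis by Proposition \ref{groebner}.
The algebra $A$ is obtained from it by adjoining the generators of $M$, subject to the
relations of $M$. Let $L$ be the right $B$-module with these generators and relations,
and apply Proposition \ref{module} and Theorem \ref{system}.
\end{proof}

For sequences which grow, the constant $\kappa$ can be absorbed, and we obtain an exact
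description of the Betti numbers of even index.

\begin{corollary}
\label{exact}
Put $\theta = 1$ if $\KK$ is algebraic over a finite field and $\theta = 0$ otherwise.
Let $(a_h)$ be a sequence in $\NN\cup\{\infty\}$ such that $a_h - 2\theta h\to\infty$.
There is a finitely presented graded algebra $A$ with $b_{2h}(A) = a_h$ for all large
$h$ if and only if $(a_h)$ is lower semicomputable.
\end{corollary}

\begin{proof}
The condition is necessary by Proposition \ref{necessary}. Conversely, for an integer
$H\geq 2$ consider the lower semicomputable sequence
\[
c_{2h} = \max(a_h - 2\theta h - H,\,0),\qquad c_{2h+1} = 0.
\]
It is produced by a fixed program which first loads $H$ into a counter, and the loading
takes $O(\log H)$ doublings and increments. By the proof of Lemma \ref{minsky}, we get a
machine with $|Q| = O(\log H)$. Since $|\Delta|\leq 3|Q| + 2$, Theorem \ref{system} gives
$\kappa = O(\log H)$. Fix $H$ so large that $\kappa\leq H$. Betti numbers of positive index
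are additive on free products, and those of $\KK[x]/(x^2)$ are all equal to $1$. Take the
free product of the algebra of Theorem \ref{main} with $H - \kappa$ copies of
$\KK[x]/(x^2)$. For large $h$, its Betti number of index $2h$ is
$H + 2\theta h + c_{2h} = a_h$.
\end{proof}


\section{An illustrative example}

Consider the machine with nine states and the instructions
\[
\begin{array}{lll}
q_0:\inc(2,q_1), & q_1:\test(1,q_2,q_7), & q_2:\test(2,q_3,q_5),\\
q_3:\inc(3,q_4), & q_4:\inc(3,q_2), & q_5:\test(3,q_6,q_1),\\
q_6:\inc(2,q_5), & q_7:\inc(1,q_8), & q_8:\inc(1,q_8),
\end{array}
\]
whose only signal state is $q_7$. The first step sets the second counter to $1$. Each
round from $q_1$ back to $q_1$ lowers the first counter by one and doubles the second.
If the latter has the value $a$, the round takes $7a + 3$ steps. Hence on input $i$ the
machine converts $i$ into $2^i$ and then gives exactly one signal, after
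\[
l_i = 7\cdot 2^i + 3i - 5
\]
steps. For instance, $l_0 = 2$, and modulo $T(E')$ we have
\[
e_{q_0}u\equiv e_{q_1}x_2\equiv e_*w,\qquad\qquad
e_{q_0}u^2\equiv e_{q_1}x_2u\equiv e_{q_7}x_2w\equiv 0.
\]

We apply the construction of Theorem \ref{main}(i) over any field. Here $n = 5$,
$|S| = 6$, $|G| = 7$ and $(n_0,\ldots,n_5) = (5,4,4,4,4,1)$. The algebra $B$ has $50$
generators and
\[
\kappa_B = 32 + 98 + 114 + 12 = 256.
\]
The algebra $A$ has ten more generators. There are $21$ elements in $\Delta'$, so that
$|\Delta| = 22$, and $\sum_q 2^{h_q} = 9 + 16$. Since $\nu_i = 1$ for all $i$,
Theorem \ref{system} gives
\[
b_j(A) = 303 + (j - 1) + 1 = j + 303\qquad (j\geq 6).
\]
The cokernel of $T_i$ contains the class of $e_*w^{i+l_i}$, which has degree
$i + l_i + 1$. With $i = j-2$ we obtain
\[
t_j(A)\geq 7\cdot 2^{j-2} + 5j - 12\qquad (j\geq 3).
\]
The total Betti numbers thus look as tame as those of a complete intersection of
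codimension two, while the degree needed to complete the $j$-th step is exponential in $j$.


\section{Finite computations}

The method of \cite{LS} computes a minimal resolution up to any chosen degree $d$. It
completes the $j$-th step as soon as $d\geq t_j$. We now see that such a degree cannot
be found in general, even when it exists for every $j$ and the algebra is fixed.

\begin{theorem}
\label{noncomp}
Over any field, there is a finitely presented graded algebra of type $\FP_\infty$ for
which $b_j$ and $t_j$ eventually exceed every computable function of $j$. If $\KK$ is not
algebraic over a finite field, there is also one whose Betti numbers are not computable
and satisfy $b_j\in\{\kappa,\kappa+1\}$ for all $j\geq 7$.
\end{theorem}

\begin{proof}
Let $\phi_0,\phi_1,\ldots$ be a standard enumeration of the partial computable functions.
Let $c_j$ be the sum of the numbers $\phi_m(j) + 1$ over those $m\leq j$ for which
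$\phi_m(j)$ is defined. This sequence is finite valued and lower semicomputable, and it
eventually exceeds every total computable function. Apply Theorem \ref{main}(i).

For the second claim, put $c_{2h} = 1$ if $\phi_h(h)$ is defined and $c_j = 0$ in all
other cases. By Theorem \ref{main}(ii), for $h\geq 4$ the numbers $b_{2h}$ and $b_{2h+1}$
are $\kappa + 1$ if $\phi_h(h)$ is defined, and $\kappa$ if it is not.
\end{proof}

By Theorem \ref{universal} and Proposition \ref{necessary}, there is then a module over an
algebra with a finite \Gr\ basis whose Betti numbers are finite, but whose degrees $t_j$ have
no computable bound. So the linear bounds of \cite[Section 9]{LS}, for monomial modules and
for the base field, have no analogue for arbitrary modules over such algebras, even after
one assumes that all syzygy modules are finitely generated.

The algebras $C(\Lambda)$ contain free subalgebras, but this is not the cause of the phenomenon.

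\begin{proposition}
Over any field, there is a finitely presented connected graded algebra, with generators of
degree $1$ and $2$, which satisfies a polynomial identity, has polynomial growth and is of
type $\FP_\infty$, and for which $b_j$ and $t_j$ eventually exceed every computable function.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the quiver algebra behind the first example of Theorem \ref{noncomp}, and
consider its subalgebra $A' = \KK\oplus\Lambda_+$. It is presented by the arrows and relations
of $\Lambda$, together with the vanishing of all products of two arrows which are not composable.
The algebra $\Lambda$ is triangular with commutative diagonal entries, so its commutator ideal is
nilpotent. Its entries have polynomial growth, since $M\otimes_W N$ is a quotient of $X$.

In the normalized bar complex of $A'$, the differential does not act between two consecutive
factors which are not composable. Cutting at these places and using the K\"unneth formula, we
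find that $\Tor_{>0}^{A'}(\KK,\KK)$ is the direct sum of the tensor products
\[
1_{a_1}H1_{b_1}\otimes\cdots\otimes 1_{a_m}H1_{b_m},\qquad
H = \Tor_{>0}^\Lambda(\kk,\kk),
\]
over all $m\geq 1$ and all vertices with $b_i\neq a_{i+1}$. This space is finite dimensional in
each homological degree and contains $H$. Now apply Proposition \ref{connect}.
\end{proof}

Finally, we determine how hard it is to decide whether every step of the resolution is finite.
Anick's result \cite{An1} shows that the corresponding question for the third step is undecidable.

\begin{theorem}
Fix any field $\KK$. The set of finite homogeneous presentations with integer coefficients
which define a $\KK$-algebra of type $\FP_\infty$ is $\Pi_3$-complete in the arithmetical hierarchy.
\end{theorem}

\begin{proof}
The condition says that for all $j$ there is $d$ such that $b_{j,d'}(\KK) = 0$ for all $d' > d$.
The numbers $b_{j,d'}(\KK)$ are computed from the presentation over the prime field, so this is
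a $\Pi_3$ condition. Conversely, the finiteness of a recursively enumerable set is a
$\Sigma_2$-complete property \cite[Chapter IV]{So}. Hence any $\Pi_3$ condition on an integer $m$
can be written as ``$U_{m,i}$ is finite for all $i$'', with uniformly recursively enumerable sets
$U_{m,i}$. Put $c_0 = c_1 = 0$ and $c_{i+2} = |U_{m,i}|$. The algebra of Theorem \ref{main}(i) has
coefficients $\pm 1$ and depends effectively on $m$. It is of type $\FP_\infty$ if and only if all
the sets $U_{m,i}$ are finite.
\end{proof}


\section{Conclusions and future directions}

Lower semicomputability is essentially the only general constraint on the Betti numbers of even
index of a finitely presented graded algebra. As a consequence, a procedure which completes every
step of a minimal resolution needs some structural hypothesis. It is not enough that all syzygy
modules are finitely generated, even if the algebra has a finite \Gr\ basis or satisfies a
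polynomial identity.

Our classes come in pairs, from a kernel and a cokernel, and this is why $c_j$ appears in both
$b_j$ and $b_{j+1}$. It would be interesting to know whether every lower semicomputable sequence
which tends to infinity is eventually equal to a full sequence of Betti numbers. We also do not
know whether the summand $j$ in Theorem \ref{main}(i) can be removed over a finite field. Lastly,
our results say nothing about Noetherian algebras, for which linear degree bounds are known under
additional hypotheses \cite{KWZ}.


\begin{thebibliography}{99}

\bibitem{An1} D. J. Anick, Diophantine equations, Hilbert series, and undecidable spaces.
{\em Ann. of Math.} 122 (1985), 87--112.

\bibitem{An2} D. J. Anick, On the homology of associative algebras.
{\em Trans. Amer. Math. Soc.} 296 (1986), 641--659.

\bibitem{Ba} J. Backelin, On the rates of growth of the homologies of Veronese subrings.
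In: {\em Algebra, algebraic topology and their interactions}, Lecture Notes in Math. 1183,
Springer, 1986, 79--100.

\bibitem{BDM} G. Baumslag, E. Dyer, C. F. Miller III, On the integral homology of finitely
presented groups. {\em Topology} 22 (1983), 27--46.

\bibitem{Be} G. M. Bergman, The diamond lemma for ring theory.
{\em Adv. Math.} 29 (1978), 178--218.

\bibitem{FGL} R. Fr\"oberg, T. Gulliksen, C. L\"ofwall, Flat families of local, Artinian algebras
with an infinite number of Poincar\'e series. In: {\em Algebra, algebraic topology and their
interactions}, Lecture Notes in Math. 1183, Springer, 1986, 170--191.

\bibitem{GP} V. N. Gasharov, I. V. Peeva, Boundedness versus periodicity over commutative local
rings. {\em Trans. Amer. Math. Soc.} 320 (1990), 569--580.

\bibitem{Go} L. V. Goncharova, The cohomologies of Lie algebras of formal vector fields on the
line. {\em Funct. Anal. Appl.} 7 (1973), 91--97.

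\bibitem{KS} O. G. Kharlampovich, M. V. Sapir, Algorithmic problems in varieties.
{\em Internat. J. Algebra Comput.} 5 (1995), 379--602.

\bibitem{KWZ} E. Kirkman, R. Won, J. J. Zhang, Weighted homological regularities.
arXiv:2204.06679.

\bibitem{LS} R. La Scala, Computing minimal free resolutions of right modules over noncommutative
algebras. {\em J. Algebra} 478 (2017), 458--483; arXiv:1605.06944.

\bibitem{Mi} M. L. Minsky, {\em Computation: finite and infinite machines}. Prentice-Hall, 1967.

\bibitem{NW} A. Nabutovsky, S. Weinberger, Betti numbers of finitely presented groups and very
rapidly growing functions. {\em Topology} 46 (2007), 211--223.

\bibitem{Pi} D. Piontkovski, Linear equations over noncommutative graded rings.
{\em J. Algebra} 294 (2005), 346--372.

\bibitem{Sc} R. Schulz, Boundedness and periodicity of modules over QF rings.
{\em J. Algebra} 101 (1986), 450--469.

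\bibitem{So} R. I. Soare, {\em Recursively enumerable sets and degrees}. Springer, 1987.

\end{thebibliography}

\end{document}
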